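# Participatory budgeting cost games: the party-list conjecture and the complexity of equilibrium existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the cost games of Faliszewski et al., project proposers choose prices and a participatory budgeting rule selects the winners. Their classification of when pure Nash equilibria exist left one case as a conjecture, and left open the complexity of deciding existence. We disprove the conjecture with a counterexample that has the fewest possible projects and parties. We then determine the complexity in every case of their classification. For Phragmén's rule and for Equal Shares with approval utilities, the problem is NP-complete even without delivery costs.

## 1. Model and results

We use the model of [1]. A game has projects, voters V and a budget B > 0. Project p has a nonempty set A(p) of supporters and a delivery cost d_p ∈ [0, B]. It bids a price c_p ≥ 0. Its payoff is c_p − d_p if the rule buys it (it *wins*), and 0 otherwise. NE means pure Nash equilibrium. The rules break ties by an order ≻ on the projects.

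- **AV/Cost** considers projects in nondecreasing order of c_p/|A(p)| and buys each one that fits in the remaining budget.
- **Phragmén.** Voters earn money at unit rate. A project's *balance* is the money held by its supporters, and the project is considered when its balance reaches its price. If it fits in the remaining budget, it is bought and its supporters' accounts are reset to zero. Otherwise it is rejected and the run continues.
- **MES-Apr.** Each voter v starts with b_v = B/|V|. The *rate* of p is the least ρ with Σ_{v∈A(p)} min(b_v, ρ) = c_p, or ∞ if there is none. The rule repeatedly buys a project of least finite rate and charges these amounts.

Ballots are *party-list* if any two supporter sets are equal or disjoint. Projects with the same supporters then form a *party*. Ballots are *plurality* if, in addition, all parties are singletons. AV/Cost coincides with Phragmén on the plurality ballots that have the same approval scores. An order is *A/D* if it ranks projects by nondecreasing d_p/|A(p)|.

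### Previous results

Faliszewski, Janeczko, Kaczmarczyk, Lisowski, Skowron and Szufa [1] obtained the following.

- An NE exists for every order in the cells marked "always" below. This includes their two other rules, BasicAV and MES-Cost.
- AV/Cost has an NE under every A/D order (their Theorem 1), but not under every order.
- With unrestricted ballots, Phragmén and MES-Apr may have no NE under any order.

They conjectured that Theorem 1 extends to Phragmén with party-list ballots and arbitrary delivery costs, for a suitable order. They also asked for the complexity of deciding whether an NE exists.

I know of no later answer to either question. Hardness is known for project submission games [2], a different model in which prices are fixed and proposers choose sets of projects.

### New results

**Theorem A.** The conjecture is false. There is a party-list game with four voters, four projects and three parties that has no Phragmén NE under any order. Every party-list game with fewer projects or fewer parties has a Phragmén NE under some order.

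**Theorem B.** Given a game and an order, deciding whether an NE exists has the complexity shown below. Voters are listed explicitly and numbers are rational. Bold entries are new, and NPC means NP-complete.

| Rule | Delivery costs | Plurality | Party-list | Unrestricted |
|---|---|---|---|---|
| BasicAV, MES-Cost | arbitrary | always | always | always |
| AV/Cost | zero | always | always | always |
| AV/Cost | arbitrary | **NPC** | **NPC** | **NPC** |
| Phragmén | zero | always | always | **NPC** |
| Phragmén | arbitrary | **NPC** | **NPC** | **NPC** |
| MES-Apr | zero | always | always | **NPC** |
| MES-Apr | arbitrary | always | **in P** | **NPC** |

**Theorem C.**

1. For AV/Cost, hardness holds for orders obtained from an A/D order by moving one project to the bottom.
2. For Phragmén, it is NP-hard to distinguish games with an NE under a given A/D order from games with no NE under any order. This holds for party-list ballots, and also for unrestricted ballots with zero delivery costs.

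Section 2 proves membership in NP, and Section 3 gives the counterexample. Sections 4–6 complete Theorems B and C. Section 7 proves that the counterexample is minimal.

## 2. Thresholds and membership in NP

Fix the other prices, and let θ_p be the supremum of the prices at which p wins. Any price above B loses. Hence a profile is an NE if and only if

> every winner has c_p = θ_p ≥ d_p, and every loser has θ_p ≤ d_p. (1)

The *run without p* is the run with p deleted and with the same voters and budget. The actual run agrees with it until p is bought or rejected.

**Lemma 1.** Suppose the run without p makes r purchases.

- For Phragmén, let β_i be the balance of p and R_i the remaining budget just before purchase i. Let β_{r+1} = ∞, and let R_{r+1} be the final remaining budget. Then θ_p = max_i min(β_i, R_i).
- For MES-Apr, let ρ_i be the rate of purchase i and b_v^i the accounts just before it. Let ρ_{r+1} = ∞, and let b_v^{r+1} be the final accounts. Then θ_p = max_i Σ_{v∈A(p)} min(b_v^i, ρ_i).

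*Proof.* If p bids less than the i-th term, it is bought before purchase i. If p is bought between purchases i − 1 and i, its price is at most the i-th term. ∎

Take the first purchase with a positive price, or i = r + 1 if there is none. The corresponding term is positive, so θ_p > 0. Thus in an NE all winners have positive prices, and every project with d_p = 0 wins.

**Membership in NP.** By Lemma 1, condition (1) can be tested with polynomially many additions, subtractions, comparisons, and multiplications or divisions by integers at most |V|. Fix the outcomes of these comparisons at some real NE. The profiles with the same outcomes are all NE. They are the solutions of a polynomial-size system of strict and weak rational linear inequalities. This system is feasible, so it has a rational solution of polynomial size, which is a certificate. ∎

## 3. The counterexample

Consider Phragmén with party-list ballots. A party's projects are considered in nondecreasing order of price. If the party has w supporters and has already spent X, its next project, of price x, is considered at time (X + x)/w. Let S(t) be the total price of all projects bought at times at most t.

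A winner p bought at time t is *held* by a loser r of another party if:

- r is considered at time t, after p; and
- c_r plus the prices of the projects other than p bought before r is at most B.

The first condition implies p ≻ r.

**Lemma 2.** Every NE has the following properties.

(a) Let p lose. Suppose its party has w supporters and its party's winners cost X in total. Then each of these winners has price at most d_p, and S((X + d_p)/w) ≥ B − d_p.

(b) Let p be bought at time t, and suppose no project of the same party and price is considered after it. Then S(t) = B or p is held.

*Proof.* (a) If either assertion fails, p wins by bidding slightly more than d_p.

(b) Suppose p is not held. Then deleting p does not change the other purchases up to time t. If also S(t) < B, then just after t, in the run without p, both the remaining budget and the balance of p exceed c_p. So θ_p > c_p, contrary to (1). ∎

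The *gadget of scale G* consists of three parties:

| Party | Supporters | Delivery costs |
|---|---|---|
| {a} | G | 35 |
| {b, b′} | G | 20, 20 |
| {q} | 2G | 72 |

**Lemma 3.** Let a party-list game with B = 100 contain the gadget, and call its other projects *outside*. Under any order, no NE satisfies both of the following:

(i) the outside projects bought by time 100/G cost at most 1 in total;

(ii) every outside loser is a singleton party with more than 5G supporters.

*Proof.* Suppose such an NE exists. Rescale time so that G = 1.

If q wins, it is bought at time at least 36, and the other winners cost at most 28. Then a loses and S(35) ≤ 28 < 65, contrary to Lemma 2(a). So q loses, and Lemma 2(a) gives

S(36) ≥ 28. (2)

The other three gadget projects all win, because each alternative contradicts Lemma 2(a):

- If a loses, then S(35) ≤ 35 + 1 < 65.
- If b and b′ both lose, then S(20) ≤ 20 + 1 < 80.
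- If exactly one of them wins, its price is 20, and S(40) ≤ 20 + 40 + 1 < 80.

Say b is bought before b′. Write x = c_b, y = c_{b′} and u = c_a, so 20 ≤ x ≤ y and u ≥ 35. The three purchase times are x, x + y and u, and all lie in [20, 100].

An outside loser considered at such a time has price above 100, so it holds nobody. If q is considered after time 36, then c_q > 72, so by (2) it holds nobody either.

Since x + y ≥ 40, project b′ is not held. Lemma 2(b) gives S(x + y) = 100. Therefore

u ≤ x + y and 99 ≤ x + y + u ≤ 100.

Suppose u > 36. Then a is not held, so S(u) = 100 and u = x + y ≤ 50. Hence x ≤ 25 and S(36) ≤ 26, contrary to (2).

So 35 ≤ u ≤ 36 and 63 ≤ x + y ≤ 65. Now S(u) < 100, so q holds a. In particular, q is considered at time u and c_q ≥ 70.

Project b is bought at time x ≤ 32.5 < u, so it is not held, and S(x) < 100. By Lemma 2(b), b′ has the same price as b. Thus x ≥ 31.5 and c_q + x > 100. This contradicts the fact that q holds a. ∎

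Taking G = 1 and no outside projects gives the counterexample of Theorem A.

## 4. Hardness with delivery costs

We reduce from 3-Partition, which is strongly NP-complete [3]. The input consists of positive integers w_1, …, w_{3k}, in unary, with sum n = kK. The question is whether they split into k groups of sum K.

### Construction

For i = 1, …, k put W_i = 10⁶n − (i − 1)(K + 1). Put η = 1/W_1² and R_0 = B = 100. Define recursively

T_i = (R_{i−1} + η)/(W_i + K), R_i = R_{i−1} − KT_i, δ_i = W_iT_i = R_i + η.

Since W_{i+1} + K = W_i − 1, we have T_i/T_{i+1} = 1 − 1/W_i. Also 50/W_1 < T_1 < 100/W_1. Consequently

T_1 < … < T_k ≤ 2T_1, η < T_1/W_1, 2001nT_k < 1/2, 100 − nT_k < δ_i < 100.

The plurality game Γ has these projects:

- for each j, an *item* with w_j supporters and delivery cost 0;
- for each i, a *threat* q_i with W_i supporters and delivery cost δ_i;
- a *sink* z with 2000n supporters and delivery cost 0.

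Its order is an A/D order with z moved to the bottom.

The party-list game Γ⁺ is Γ together with the gadget of scale G = 200n. Attaching a game without equilibria is a standard device, also used in [2]. Both games have polynomial size.

### A partition gives an NE

The following works in both games, under any order that puts items above threats. This includes the order of Γ and every A/D order.

Item j in group i bids w_jT_i. Threat q_i bids δ_i, the sink bids R_k, and the gadget projects bid 101.

At time T_i group i is bought. This leaves R_i < δ_i, so q_i is rejected. The sink is bought after T_k and exhausts the budget. Nobody can improve:

- If an item of group i raises its price x, then q_i finds R_i + x ≥ δ_i available and is bought. Only x − η remains, so the item loses.
- A threat loses at every price above its delivery cost.
- The sink already takes all the remaining money.
- The budget is exhausted by time 100/(2000n). Until then, every gadget project has balance at most 20, which is at most its delivery cost.

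### An NE gives a partition

Take an NE of Γ under its order, or of Γ⁺ under any order. The items and the sink win. Let t be the purchase time of the sink. Winners bid at least their delivery costs. So no threat is bought before T_1, and no gadget project is bought before 20/G > T_k.

*All threats lose.* Suppose t ≤ T_1/2. Then S(t) < 1/2. Every project considered at time t has price at most W_1T_1/2 < 50, so none is rejected. This contradicts Lemma 2(b) for z. Hence c_z > 1000nT_1 > nT_k, and no threat fits in the budget together with z.

*The sink is bought after T_k.* Otherwise S(t) < 1/2. In Γ the sink is last in the order and cannot be held, contrary to Lemma 2(b). In Γ⁺ the sink costs less than 1/2, and the items bought by time 100/G cost at most 100n/G = 1/2. The outside losers are the threats, which have more than 5G supporters each. This contradicts Lemma 3.

So only items are bought by time T_k. Let s_i be the sum of w_j over the items bought in (T_{i−1}, T_i], where T_0 = 0. Lemma 2(a) for q_i gives

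Σ_{l≤i} T_l s_l ≥ S(T_i) ≥ 100 − δ_i = K Σ_{l≤i} T_l − η.

Thus e_i := η + Σ_{l≤i} T_l(s_l − K) is nonnegative.

Put λ_i = 1/T_i − 1/T_{i+1} for i < k, and λ_k = 1/T_k. Then λ_iT_i ≥ 1/W_1 for all i. Summation by parts and Σ s_l ≤ kK give

Σ_i λ_ie_i = η/T_1 + Σ_l (s_l − K) < 1/W_1.

Suppose i is the first index with s_i ≠ K. Since e_i ≥ 0 and η < T_i, we have s_i ≥ K + 1. Then λ_ie_i ≥ λ_iT_i ≥ 1/W_1, a contradiction. So every s_i equals K, and we have a partition. ∎

This proves hardness for AV/Cost and Phragmén with arbitrary delivery costs, Theorem C(1), and the party-list part of Theorem C(2).

## 5. Phragmén with zero delivery costs

**Lemma 4.** If all delivery costs are zero, a profile is a Phragmén NE if and only if the prices are positive, they sum to B, and the following holds for every p:

> (∗) In the run without p, the balance of p never exceeds c_p up to the last purchase.

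*Proof.* In an NE all projects win at positive prices. The last term in Lemma 1 then forces the prices to sum to B. For any positive prices with sum B, we have R_i > R_{r+1} = c_p for all i ≤ r. So θ_p = c_p exactly when β_i ≤ c_p for all i ≤ r. ∎

Scaling all prices scales all times. We may therefore ignore B and normalize the time of the last purchase to 1. Every NE has the following property.

> (T) If p is bought at a time t < 1, then at that moment some unbought project that shares a voter with p also has balance equal to its price.

Otherwise, deleting p would leave the other purchases at time t unchanged, and none of them would touch A(p). The balance of p would then exceed c_p before the next purchase.

### Construction

We reduce from 2-colourability of 3-uniform hypergraphs, which is NP-complete [4]. Let there be m ≥ 1 triples. Put K = 1000m and M = 10⁴K.

A *j-clock* consists of j projects, called *copies*, with the same supporters. Different clocks have disjoint supporter sets. Buying a copy is a *tick*.

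Each vertex p is also a project, called a *switch*. Every voter belongs to one clock and approves at most one switch.

| Clock | Copies | Voters | Voters who approve a switch |
|---|---|---|---|
| main clock of p | 2 | 2M | M approve p |
| first auxiliary clock of p | 3 | 6K | 3K approve p |
| second auxiliary clock of p | 2 | 20K | 5K approve p |
| clock of a triple | 7 | 11 | 2 for each of its three switches |
| a single timer | 1 | 1 | none |

The given order puts the switches above all copies. Every order is A/D here.

The main clock will force its switch to be bought near time 2/5 or 4/5. The auxiliary clocks will make either choice stable. A triple's clock will forbid its three switches from making the same choice.

### An NE under any order gives a colouring

Copies of a clock have equal prices, since a cheaper copy would violate (∗). The clock's *period* π is this price divided by its number of voters. Until one of its switches is bought, the clock ticks at the multiples of π.

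By (T), the timer ticks at time 1. So the run without any other project lasts at least until time 1.

Suppose a j-clock makes its last tick after all its switches are bought. By (T), this tick is at time 1. Counting the money of the clock's voters gives

jπ + Σ_p σ_p g_p = 1. (3)

Here σ_p is the fraction of its voters who approve switch p. The number g_p is the time from the preceding tick, or from time 0, to the purchase of p.

**Claim 1.** Let ε = 1/1000. Every switch is bought in [2/5 − ε, 2/5] or in [4/5 − ε, 4/5].

*Proof.* Let π and g = g_p refer to the main clock of p. At most εM supporters of p lie outside this clock, so c_p ≤ M(g + ε). By (∗), c_p ≥ Mπ. Hence g ≥ π − ε.

Suppose both ticks precede p. Then 2π + g ≤ 1, so π ≤ (1 + ε)/3. Delete the second copy. On reaching time 1, its balance is at least

2M − 2Mπ − c_p ≥ M(1 − ε) > 2Mπ,

contrary to (∗).

So p precedes the last tick. Then g ≤ π, and (3) reads 2π + g/2 = 1. Write g = π − δ with 0 ≤ δ ≤ ε. The purchase time of p is either g = 2/5 − 4δ/5 or π + g = 4/5 − 3δ/5. ∎

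**Claim 2.** The three switches of a triple are not all bought in the same interval.

*Proof.* Suppose they are all bought in [s − ε, s], where s = 2i/15 and i ∈ {3, 6}. Let π be the period of the triple's clock.

Suppose its last tick is at time at most 4/5. Then π ≤ 4/35, and the sixth tick is at time at most 4/5 − π. Delete the last copy. At time 1, the five voters who approve no switch hold at least 1 + 5π > 11π, contrary to (∗).

So (3) applies:

7π + (2/11)(g_1 + g_2 + g_3) = 1.

Let the first of the three switches be bought at time t, after h ticks. Then hπ ≤ t ≤ (h + 1)π, and every g_r is at most s − hπ ≤ π + ε. The equation gives 0.13 < π ≤ 1/7. Hence i − 1 < t/π < i + 1, so h ∈ {i − 1, i}.

If h = i, then π ≤ 2/15. This gives 1 ≤ 7π + (s − iπ) ≤ 14/15, a contradiction.

If h = i − 1, then π ≥ t/i. Put g = t − (i − 1)π, so 0.08 < g ≤ π. From the purchase of the first switch until time s, the clock's balance per voter is at most g + ε − 2g/11 < π. So no tick separates the three switches, and every g_r is at least g. Therefore

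1 ≥ 7π + (6/11)(t − (i − 1)π) ≥ (83/11)(t/i) ≥ (83/11)(2/15 − ε/3) > 1,

again a contradiction. ∎

The two intervals thus define a proper 2-colouring.

### A colouring gives an NE

Call the colours *early* and *late*. We schedule an early switch at time t_p = 2/5 and a late switch at t_p = 4/5. The three clocks of a switch get these periods:

| | Main | First auxiliary | Second auxiliary |
|---|---|---|---|
| early | 2/5 | 8/25 | 9/20 |
| late | 2/5 | 3/10 | 16/35 |

In each case (3) holds, so the last tick is at time 1. The main clock ties with its switch at t_p, and the switch has priority. The timer has period 1.

Consider a triple with e ∈ {1, 2} early switches, and put σ = 2/11. Choose its period π ∈ (2/15, 1/7) so that

7π + σ(eg + (3 − e)g′) = 1, where g = 2/5 − 2π and g′ = 4/5 − 5π − σeg.

Such a π exists by continuity. At π = 2/15 the left side is 14/15 + (2/15)(58/121) < 1. At π = 1/7 it exceeds 1, since g and g′ are positive.

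This clock ticks twice before time 0.39. Its next three ticks lie in (0.4, 0.77). Its sixth tick is after 0.8, and its seventh is at 1.

Each switch bids its balance at time t_p in this schedule. Call (t_p − 0.01, t_p] its *window*.

**Claim 3.** Consider the full run, or a run with one switch deleted. Let p be any switch, possibly the deleted one. As long as p is unbought, its balance is below c_p at all times in [0, 1] outside its window.

*Proof.* While p is unbought, its own three clocks tick at multiples of their periods. Let F(t) be the money of p's supporters in these clocks at time t, before any tick at t. Its other supporters hold at most 2m. Also c_p ≥ F(t_p) ≥ 0.4M.

Outside (0.39, 0.4] ∪ (0.79, 0.8], we have F(t) ≤ 0.39M + 8K < 0.4M − 2m.

On each of these two intervals, F is increasing. If the auxiliary periods are π′ and π″, then

F(4/5) − F(2/5) = 3K(2/5 − π′) + 5K(2/5 − π″).

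This equals −K/100 for an early switch and K/70 for a late switch. Both exceed 2m in absolute value. ∎

In the schedule, no clock of p ticks in p's window before p is bought. So the balance of p first reaches c_p at t_p, and the schedule is the actual run. It remains to check (∗).

*Deleting a copy.* The only effect is that the last tick of its clock disappears. The copy's balance stays at most its price until the run ends at time 1.

*Deleting a switch p.* Nothing changes before t_p. With Claim 3, this shows that the balance of p is at most c_p throughout [0, 1]. So it suffices to show that the run ends by time 1.

The three clocks of p finish early. The other early switches and their own clocks behave as before.

By Claim 3, no late switch is bought before time 0.79. So each triple's clock makes its fifth tick no later than before. Its sixth tick is at time at least 6π > 4/5. Hence every remaining late switch has at least its former balance during its window, and is bought by time 4/5.

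Finally, consider a triple's clock or a clock of a remaining late switch. Let τ be its last tick before 0.79, and let its late switches r be bought at times t′_r. Its next tick is at

τ + π + Σ_r σ_r(t′_r − τ).

This expression is nondecreasing in τ and in each t′_r, and it decreases when a term is deleted. So this tick, and any tick after it, is no later than before. The run ends by time 1, and Lemma 4 gives an NE. ∎

This proves hardness for Phragmén with zero delivery costs, and completes Theorem C.

## 6. MES-Apr

### 6.1 Hardness with zero delivery costs

We reduce from 3-SAT with m clauses, each having three distinct literals [3]. Put M = 20m and B = |V|, so each voter starts with 1.

Every literal is a project. The other projects are *checkers*, and they have pairwise disjoint supporter sets.

- The checker of variable x has 3M supporters. Of these, M also approve x and another M also approve ¬x. This is a scaled copy of the example in [1, Theorem 6].
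- The checker of a clause has five supporters. Three of them also approve one literal each, one for each literal of the clause.

The order puts literals above checkers. Literals have pairwise disjoint supporter sets, and literal ℓ has N_ℓ ∈ [M, M + m] supporters. Note that a project's rate never decreases during a run.

**A satisfying assignment gives an NE.** True literals bid 7N_ℓ/12 and false literals bid 2N_ℓ/3. Variable checkers bid 7M/4. The checker of a clause with e ≥ 1 true literals bids 3 + e/12.

Initially, variable checkers have rate 7/12 and clause checkers have higher rates. So the true literals are bought first.

After that, a variable checker has rate exactly 2/3, since M(5/12 + 4/3) = 7M/4. A clause checker has rate at least 2/3, since

5e/12 + 2(5 − e)/3 ≤ 3 + e/12.

So the false literals are bought next. Each checker is then bought with exactly the money its supporters have left.

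A checker that raises its price still comes after all literals, and is then unaffordable. If a literal of rate ρ ∈ {7/12, 2/3} raises its price, its variable checker is bought before it, at rate ρ. The literal's supporters are left with at most M(1 − ρ) + m < Mρ, so it loses. The profile is an NE.

**An NE gives a satisfying assignment.** All projects win. Suppose a checker g is bought at a rate ρ < 1. By priority, all unbought literals then have rates above ρ. So, in the run without g, no further purchase at rate at most ρ touches A(g). Some supporter of g approves nothing else and still holds 1. Lemma 1 gives θ_g > c_g, a contradiction.

Hence every checker is bought at rate 1, after all literals, and takes all the money its supporters have left. Each literal ℓ is bought at rate c_ℓ/N_ℓ, and each of its supporters pays that amount.

For each variable, declare false the literal ℓ that is bought later. Let the rates of the two literals be ρ ≤ ρ′. Their checker has price M(3 − ρ − ρ′).

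In the run without ℓ, the earlier literal is bought as before. The checker then needs a rate r with M(1 − ρ + 2r) ≥ M(3 − ρ − ρ′), that is, r ≥ 1 − ρ′/2. Until the checker is bought, the M voters it shares with ℓ pay nothing. By Lemma 1,

(M + m)ρ′ ≥ c_ℓ = θ_ℓ ≥ M(1 − ρ′/2).

Thus ρ′ ≥ 20/31 > 5/8.

Suppose all three literals of a clause are false, and let ρ_1 > 5/8 be their least rate. The clause checker has price at most 5 − 3ρ_1 < 5ρ_1. It would then be bought before all three literals, a contradiction. So the assignment is satisfying. ∎

### 6.2 Party-list ballots

Parties do not interact under MES-Apr. Consider a party whose supporters hold μ in total. The rule buys its projects cheapest first while the money lasts.

Sort its delivery costs as d_1 ≤ … ≤ d_s, and put d_{s+1} = ∞. Let k = k(μ) be the largest index with kd_k ≤ μ, or 0 if there is none. Let z be the party's last project under ≻.

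**Proposition 5.** An NE exists if and only if, in every party, k = 0 or kd_{k+1} ≥ μ or d_z ≥ d_{k+1}.

*Proof.* For sufficiency, let every project not mentioned below bid more than μ.

- If k = 0, no project can win at its delivery cost or above.
- If kd_{k+1} ≥ μ, the first k projects bid μ/k.
- Otherwise, number the projects so that z is not among the first k. These k projects and z bid d_{k+1}.

In the last two cases the first k projects win. No project can win at a price above theirs, and every loser's delivery cost is at least that price. So (1) holds.

For necessity, suppose k ≥ 1 and kd_{k+1} < μ. Take an NE with j winners in this party. Then j ≥ 1, because d_1 < μ.

All winners have the same price x, since a cheaper winner could raise its price slightly. Winners have delivery costs at most x. Losers have delivery costs at least x, since they could otherwise undercut. So d_j ≤ x ≤ d_{j+1}. As jx ≤ μ, we get j ≤ k and hence jx < μ.

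Some loser must therefore bid exactly x, or a winner could raise its price slightly. This loser is below all winners under ≻, so z loses. It also fails to fit, so (j + 1)d_{j+1} ≥ (j + 1)x > μ. Thus j = k and d_z ≥ d_{k+1}. ∎

This completes Theorem B.

*Remark.* Example 3 of [1] has one voter, B = 6 and d = (3, 0, 0), and is claimed to have no NE. In fact (4, 3, 3) is an NE. The intended conclusion holds for d = (5/2, 0, 0).

## 7. The counterexample is minimal

A party-list game with at most three projects has at most two parties or has plurality ballots. So the next two propositions complete Theorem A.

**Proposition 6.** Every party-list game with at most two parties has a Phragmén NE under some order.

*Proof.* We rank the intended winners above the intended losers. Losers will bid their delivery costs, so they cannot win at higher prices.

Let p be a winner of price x, and let t be the time of its party's last purchase at price x. Each of the following prevents p from winning at a higher price:

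- (α) A loser of its party bids x.
- (β) S(t) = B.
- (γ) A loser of the other party is considered at time t and bids at most B − S(t) + x.

Under (α), that loser replaces p, and p is considered after the moment at which the loser used to be rejected. If (α) fails, the party's purchase at time t disappears and p is considered after t. If a loser is now bought at t, as happens under (γ), less than x remains. If none is, then under (β) exactly x remains.

*Standard bids.* With the notation of Section 6.2, put x(μ) = min(μ/k, d_{k+1}) and D(μ) = k·x(μ), where μ/0 = ∞. In the *standard bids for μ*, the first k projects bid x(μ) and the others bid their delivery costs (compare [1, Theorem 5]).

Either D(μ) = μ or project k + 1 also bids x(μ). In both cases D(μ) + d_{k+1} > μ. The functions k, x and D are nondecreasing. The function D is right-continuous and unbounded. It jumps only at points (j + 1)d_{j+1}, from jd_{j+1} to (j + 1)d_{j+1}.

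With one party, use the standard bids for B. With two parties having w_1 and w_2 supporters, let T be the least time with D_1(w_1T) + D_2(w_2T) ≥ B. If equality holds, use the standard bids for w_1T and w_2T. In these cases every winner satisfies (α) or (β).

Otherwise the sum jumps past B at T. Apply the two parties' jumps one at a time, and call party 1 the one whose jump takes the sum above B. Say it jumps from hd to (h + 1)d = w_1T. Put C = B − hd and μ = w_2T. Then

C − d < E ≤ C,

where E is D_2(μ) or its left limit.

The first h projects of party 1 bid d, and its others bid their delivery costs. Its project number h + 1, called q, has price d and is considered at time T.

We choose party 2's bids so that it spends more than C − d by time T and at most C in total, and so that its losers are considered no earlier than T. Then q and all later projects of party 1 are rejected, and the winners of party 1 satisfy (α). From now on, k, x and d_i refer to party 2.

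*Case C < μ.* Here E < μ, so E = jd_{j+1} for some j with (j + 1)d_{j+1} ≥ μ > C. The first j projects bid d_{j+1} and satisfy (α). The others bid their delivery costs and lose.

*Case C ≥ μ.* Put k′ = k(C) and x′ = x(C). Under the standard bids for C, suppose j of the k′ intended winners are due by time T. If jx′ > C − d, use these bids. The winners satisfy (α) or (β).

Otherwise jx′ ≤ C − d < E ≤ k(μ)x′, so r := j + 1 ≤ k(μ) ≤ k′. Hence y := μ/r satisfies d_r ≤ y < x′.

The first r projects bid y. The others make the standard bids for C − μ as if they formed a party on their own. These bids are at least x′, because (k′ − r)x′ ≤ C − μ and d_{k′} ≤ x′ ≤ d_{k′+1}.

Party 2 thus spends μ ≥ E > C − d by time T. Its first r projects satisfy (γ) through q, since B − S(T) + y = C − jy ≥ d. Its other winners satisfy (α) or (β). ∎

The plurality case is Theorem 1 of [1], but its proof there has a gap. It asserts that the first rejected project is bought whenever an earlier winner raises its price. This fails for B = 10, scores (1, 1, 10), delivery costs (0, 0, 10) and prices (1, 1, 10). We repair their ascending procedure by fixing the prices of only a minimal blocking set at each step.

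**Proposition 7** (stated in [1]). AV/Cost has a polynomial-time computable NE under every A/D order.

*Proof.* Put w_p = |A(p)|, write w(X) for the sum over a set X, and call c_p/w_p the *level* of p. Start with an empty active set U and R = B. Let t run through the distinct values of d_p/w_p in increasing order, followed by ∞.

1. If U ≠ ∅ and t·w(U) ≥ R, each p ∈ U bids w_pR/w(U). All unprocessed projects bid their delivery costs. Stop.
2. Otherwise let Z = {p : d_p/w_p = t}. Scan U ∪ Z in the order ≻, with prices tw_p and budget R, accepting whatever fits. The set U comes first and fits, so the rejected set L lies in Z. Choose an inclusion-minimal set F of accepted projects such that scanning F ∪ L still rejects all of L. Each p ∈ F ∪ L bids tw_p. Replace R by R − t·w(F), and U by (U ∪ Z) ∖ (F ∪ L).

After step 2 we have t·w(U) ≤ R. Hence levels are assigned in nondecreasing order, and every price covers its delivery cost. The winners are the sets F and the final set U. Losers bid their delivery costs and cannot win at higher prices.

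A winner p that raises its price is considered after all other projects of its old level. If a loser of that level is now bought, less than c_p remains. By minimality of F, this happens unless step 1 used that level. If step 1 used it and no loser is bought, exactly c_p remains. In every case p loses. ∎

## 8. A remaining question

The reduction in Section 6.1 uses the given order. I do not determine the complexity of deciding whether *some* order admits an MES-Apr equilibrium with unrestricted ballots. For Phragmén, the corresponding problem is NP-complete by Theorem C and Section 2.

## References

[1] P. Faliszewski, Ł. Janeczko, A. Kaczmarczyk, G. Lisowski, P. Skowron, S. Szufa. *Strategic Cost Selection in Participatory Budgeting.* arXiv:2407.18092, 2024. A version with M. Szwagierczak appeared at NeurIPS 2025. All numbering and comments above refer to the arXiv text; I have not seen the full proceedings text.

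[2] P. Faliszewski, Ł. Janeczko, A. Kaczmarczyk, G. Lisowski, G. Pierczyński. *Project Submission Games in Participatory Budgeting.* arXiv:2508.09741, 2025.

[3] M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.

[4] L. Lovász. *Coverings and colorings of hypergraphs.* Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing, 1973, 3–12.
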